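\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\qeddef}{\quad$\diamondsuit$}

\begin{document}
\title{Frames of complex exponentials are governed by Laplace transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
We study which measures $\mu$ on $\R^d$ admit a frame, or equivalently an unconditional Schauder frame, of exponentials $e^{z\cdot x}$ with $z\in\C^d$. Suppose that $\mu$ is not purely singular and has compact support or, more generally, that the exponents of the exponentials in $L^2(\mu)$ form a closed set. We prove that such a frame exists if and only if $\mu=w\,dx$ and $1/w$ is comparable, on the set $\{w>0\}$, to the Laplace transform of a positive measure carried by the real parts of these exponents. We also determine the best possible ratio of frame bounds.

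On the line we solve the problem for all weights. The weight must be comparable to a log-concave function on its support, and a porosity condition may be needed at infinity. For example, $L^2(0,\infty)$ has no frame of exponentials, but its restriction to $\{\sin x^2>0\}$ has one. Log-concavity alone characterizes the existence of unconditional expansions whose coefficients need not be linear. In higher dimensions log-concavity is not sufficient. On a truncated cone of positive definite matrices, the weight $(\det x)^\alpha$ admits a frame of exponentials exactly when $\alpha$ belongs to the Wallach set.
\end{abstract}
\maketitle

\section{Introduction}
Let $H$ be a separable infinite-dimensional Hilbert space and let $\Dc\subseteq H$ be a family of vectors of some prescribed form. One may ask for reconstruction formulas built from $\Dc$ at three levels of strength.
\begin{enumerate}
\item[(I)] $\Dc$ admits \emph{unconditional expansions}: every $f\in H$ is the sum of an unconditionally convergent series of scalar multiples of elements of $\Dc$.
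\item[(II)] $\Dc$ contains an \emph{unconditional Schauder frame}: there are $x_n\in\Dc$ and $y_n\in H$ such that $f=\sum_n\ip{f}{y_n}x_n$ unconditionally for all $f\in H$.
\item[(III)] $\Dc$ contains a sequence whose normalization $\{u_n\}$ is a \emph{frame}: there are bounds $A,B>0$ with $A\norm f^2\le\sum_n|\ip f{u_n}|^2\le B\norm f^2$ for all $f\in H$.
\end{enumerate}
Yu \cite{Yu26}, building on a rescaling theorem of Tselishchev \cite{Ts25} and on the solution of the Kadison--Singer problem, proved that (II) and (III) are equivalent. It remains to decide when they hold. We take up this question for the family with which frame theory began \cite{DS52}, the exponentials
$$e_z(x)=e^{z\cdot x},\qquad z=a+ib\in\C^d,$$
in a space $L^2(\mu)$.

For purely imaginary $z$ and a finite measure $\mu$ that is not purely singular, the answer is known. A frame exists exactly when $\mu=w\,dx$ with $w$ bounded above and below on its support. Necessity is due to He, Lai and Lau \cite{HLL13}, Lai \cite{La11} and Dutkay and Lai \cite{DL14}. Sufficiency is the theorem of Nitzan, Olevskii and Ulanovskii \cite{NOU16}; see also \cite{FS19}. Sets of infinite measure carry no such frame, even with finitely many windows \cite{GL14}.

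Complex exponents change the picture. For a Gaussian weight the exponentials become the Gaussian Gabor system. For the weights $x^\alpha$, $\alpha>0$, on $(0,\infty)$ they become the Cauchy wavelets. Frames exist in both cases, while there are none in $L^2(0,\infty)$; see \cite{Se04}. For log-concave weights on a bounded interval, frames can be obtained by discretizing the Paley--Wiener theorem of Lutsenko and Yulmukhametov \cite{LY90}, although Riesz bases are exceptional \cite{Pu11}. To our knowledge no general criterion has been given. Our first theorem provides one.

We call $a=\operatorname{Re}z$ the \emph{slope} of $e_z$. The exponential $e_z$ belongs to $L^2(\mu)$ exactly when its slope lies in the convex set
$$\Ac=\Ac(\mu)=\Bigl\{a\in\R^d:\int e^{2a\cdot x}\,d\mu(x)<\infty\Bigr\},$$
which we always assume to be nonempty. We write $w$ for the density of the absolutely continuous part of $\mu$, and we put $S=\{w>0\}$. The \emph{Laplace transform} of a positive measure $\sigma$ on $\R^d$ is
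$$L_\sigma(x)=\int e^{2a\cdot x}\,d\sigma(a).$$
A \emph{frame of exponentials} is a frame of the form $\{c_ne_{z_n}\}$ with scalars $c_n$.

\begin{theorem}\label{main}
Assume that $\mu$ is not purely singular and that $\Ac$ is closed. The following statements are equivalent.
\begin{enumerate}
\item[(a)] $L^2(\mu)$ has an unconditional Schauder frame of exponentials.
\item[(b)] $L^2(\mu)$ has a frame of normalized exponentials.
\item[(c)] $\mu=w\,dx$, and there are a positive measure $\sigma$ concentrated on $\Ac$ and constants $A,B>0$ such that
\begin{equation}\label{criterion}
A\le w(x)L_\sigma(x)\le B\quad\text{for almost every }x\in S.
\end{equation}
\end{enumerate}
The infimum of the ratios of frame bounds, over all frames of exponentials, equals the infimum of $B/A$ in \eqref{criterion}.

If $\Ac$ is not closed, then (c)$\Rightarrow$(a)$\Leftrightarrow$(b) still holds, and (a) implies (c) with $\overline\Ac$ in place of $\Ac$.\qeddef
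\end{theorem}

The theorem covers every compactly supported measure that is not purely singular, since then $\Ac=\R^d$. The classical condition for imaginary exponents is the case $\sigma=\delta_0$.

On the line we can remove the assumption on $\Ac$, make the criterion explicit, and settle level (I) as well. We say that $w$ is \emph{log-concave up to constants} if $w\asymp e^{-\phi}$ almost everywhere on $S$, for some convex function $\phi$ on an open convex set containing almost all of $S$. For $S\subseteq\R$ we define
$$\delta_\pm(S)=\sup_{r>0}\ \limsup_{t\to\pm\infty}\frac{|S\cap[t,t+r]|}{r}.$$

\begin{theorem}\label{line}
Let $w\ne0$ be a weight on $\R$ with $\Ac\neq\emptyset$.
\begin{enumerate}
\item[(a)] The exponentials admit unconditional expansions in $L^2(w)$ if and only if $w$ is log-concave up to constants.
\item[(b)] $L^2(w)$ has a frame of exponentials if and only if $w$ is log-concave up to constants and the following holds for each sign: if $w(x)e^{2ax}\asymp1$ on $S\cap\{\pm x>T\}$ for some $a,T\in\R$, then $\delta_\pm(S)<1$.\qeddef
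\end{enumerate}
\end{theorem}

In particular, a set of infinite measure can carry a frame of exponentials.

\begin{corollary}
Let $S\subseteq(0,\infty)$ have positive measure. Then $L^2(S)$ has a frame of exponentials if and only if $\delta_+(S)<1$.\qeddef
\end{corollary}

Thus $\{x>0:\sin x^2>0\}$ carries such a frame and $\{x>0:\sin x>0\}$ does not. Both sets admit unconditional expansions, so (I) is strictly weaker than (II). For the whole half-line, compare the representing systems of Szeg\H o kernels constructed in \cite{ST18}.

Log-concavity remains necessary in every dimension, but it is no longer sufficient, and the admissible weights can behave discontinuously.

\begin{theorem}\label{wallach}
Let $n\ge2$ and $\alpha>-1$. Let $D$ be the set of positive definite real symmetric $n\times n$ matrices of trace less than $1$. Then $L^2(D,(\det x)^\alpha dx)$ has a frame of exponentials if and only if $\alpha$ belongs to the Wallach set
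$$W_n=\Bigl\{0,\tfrac12,1,\dots,\tfrac{n-1}2\Bigr\}\cup\Bigl(\tfrac{n-1}2,\infty\Bigr).$$
In that case the ratio of the frame bounds can be made arbitrarily close to $1$.\qeddef
\end{theorem}

These weights are log-concave for all $\alpha\ge0$. For $n=2$ the domain is a solid circular cone in $\R^3$, and the exponents $0<\alpha<1/2$ are excluded. For $n=3$ a frame exists at $\alpha=1/2$ but at no nearby exponent.

Three cases are not settled here. We do not treat purely singular measures. For $d\ge2$ and non-closed $\Ac$, our necessary and sufficient conditions differ by the boundary of $\Ac$. For $d\ge2$ we also do not know whether (I) implies \eqref{criterion}.

Section \ref{prelim} collects notation and the results that we quote. Theorems \ref{main} and \ref{line} are proved in Section \ref{mainresults}. Section \ref{applications} contains the proof of Theorem \ref{wallach} and applications to nearly tight frames, radial weights and Gaussian Gabor systems.

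\section{Preliminaries}\label{prelim}
Throughout, $\norm f$ is the norm of $L^2(\mu)$, $\norm u_2$ is the norm of $L^2(dx)$, and $|E|$ is the Lebesgue measure of $E$. Since $\Ac\ne\emptyset$, the measure $\mu$ is finite on bounded sets. We discard a Lebesgue null set from $S$ so that the singular part of $\mu$ gives no mass to $S$. Let $dm(b)=(2\pi)^{-d}db$, so that $\Fc u(b)=\int e^{ib\cdot x}u(x)\,dx$ is unitary from $L^2(dx)$ onto $L^2(m)$. For $f\in L^2(\mu)$ we put
$$F_f(z)=\int e^{z\cdot x}\,\overline{f(x)}\,d\mu(x).$$
This is defined on $\Ac+i\R^d$, and it is entire if $f$ has bounded support. If $f$ vanishes off $S$, then Plancherel's theorem gives
\begin{equation}\label{plancherel}
\iint|F_f(a+ib)|^2\,dm(b)\,d\sigma(a)=\int|f|^2\,wL_\sigma\,d\mu,
\end{equation}
provided that $\sigma$ is concentrated on $\Ac$ or that $f$ has bounded support.

We use the following theorem in place of any direct appeal to the Kadison--Singer problem.

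\begin{theorem}[{\cite[Theorem 3.3]{Yu26}; see also \cite{Ts25}}]\label{yu}
For a sequence $\{x_n\}$ in $H$ the following are equivalent: it is an unconditional Schauder frame; $\{c_nx_n\}$ is a frame for some scalars $c_n$; some subsequence becomes a frame after normalization.\qeddef
\end{theorem}

\begin{definition}
A $\sigma$-finite positive measure $\nu$ concentrated on $\Ac+i\R^d$ is a \emph{sampling measure} with bounds $A,B>0$ if
$$A\norm f^2\le\int|F_f|^2\,d\nu\le B\norm f^2\quad\text{for all }f\in L^2(\mu).$$
If only the upper inequality is assumed, we call $\nu$ a \emph{Bessel measure} with bound $B$.\qeddef
\end{definition}

A frame $\{c_ne_{z_n}\}$ is the same as a discrete sampling measure $\sum|c_n|^2\delta_{z_n}$. Every sampling measure can be made discrete at an arbitrarily small cost.

\begin{lemma}\label{discrete}
Let $\nu$ be a Bessel measure and let $\epsilon>0$. There is a discrete Bessel measure $\nu'$ such that
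$$\bigl|\,\norm{F_f}_{L^2(\nu)}-\norm{F_f}_{L^2(\nu')}\bigr|\le\epsilon\norm f\quad\text{for all }f\in L^2(\mu).$$
\end{lemma}
\begin{proof}
Up to a null set, split $\Ac+i\R^d$ into Borel sets $Y_k$, $k\geq1$, of finite positive measure. The map $z\mapsto e_z$ is Borel and $L^2(\mu)$ is separable. Hence each $Y_k$ splits into countably many Borel sets $Y_{k,j}$ on which $\norm{e_z-e_{z'}}^2\le\epsilon^22^{-k}/\nu(Y_k)$. Choose $z_{k,j}\in Y_{k,j}$ and take $\nu'=\sum\nu(Y_{k,j})\delta_{z_{k,j}}$. The claim follows from the triangle inequality in $L^2(\nu)$.
\end{proof}

By Theorem \ref{yu} and Lemma \ref{discrete}, each of the statements (a) and (b) in Theorem \ref{main} is equivalent to the existence of a frame of exponentials, and to the existence of a sampling measure.

We also need a standard compactness property.

\begin{lemma}\label{compact}
Let $U\subseteq\R^d$ be a nonempty open set. Suppose that $\limsup_j\sup_KL_{\sigma_j}<\infty$ for every compact $K\subseteq U$. Then a subsequence of $(\sigma_j)$ converges vaguely to a measure $\sigma$, and along it $L_{\sigma_j}\to L_\sigma$ locally uniformly on $U$.
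\end{lemma}
\begin{proof}
The measures are eventually uniformly bounded on compact sets, which gives the subsequence. If $v_1,\dots,v_d$ is the standard basis, then
$$\int_{|a|>T}e^{2a\cdot x}\,d\sigma_j(a)\le e^{-2\epsilon T/\sqrt d}\sum_{k,\pm}L_{\sigma_j}(x\pm\epsilon v_k).$$
So the tails are uniformly small for $x$ in a compact subset of $U$.
\end{proof}

Finally, we quote two classical theorems.

\begin{theorem}[Little Grothendieck theorem; see \cite{Pi12}]\label{groth}
Suppose that $v_1,\dots,v_N\in H$ satisfy $\sum_n|\ip{v_n}h|\le\norm h$ for all $h\in H$. Then there is a probability vector $(p_n)$ such that $\norm{\sum t_nv_n}^2\le4\sum p_n|t_n|^2$ for all scalars $t_n$.\qeddef
\end{theorem}

\begin{theorem}[Gindikin \cite{Gi75}; see {\cite[Theorem 1.3]{SS14}}]\label{gindikin}
Let $\Omega$ be the cone of positive definite real symmetric $n\times n$ matrices, with inner product $a\cdot x=\operatorname{tr}(ax)$. There is a positive measure $\tau$ on $-\overline\Omega$ with $L_\tau(x)=(\det x)^{-\alpha}$ on $\Omega$ if and only if $\alpha\in W_n$.\qeddef
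\end{theorem}

\section{Main Results}\label{mainresults}
\subsection{The Laplace transform criterion}
We will average a sampling measure over imaginary translations. Convolutions of frame measures were used in \cite{DHW14} for imaginary exponents. The additional difficulty here is that mass could escape to infinite slopes, and the next lemma rules this out. For $h\in L^2(dx)$ with bounded support we write $\widetilde h(z)=\int e^{z\cdot x}h(x)\,dx$.

\begin{lemma}\label{tight}
Let $x_0$ be a density point of $S$ and let $B>0$. The Bessel measures with bound $B$ are uniformly bounded on every compact subset of $\C^d$. Moreover, there are $\delta,C>0$ with the following property. If $h\in L^2(dx)$ is supported in $\{|x-x_0|\le\delta/2\}$, then
$$\int|\widetilde h|^2\,d\nu\le C\norm h_2^2\qquad\text{and}\qquad\lim_{T\to\infty}\int_{|z|>T}|\widetilde h|^2\,d\nu=0,$$
uniformly over all Bessel measures $\nu$ with bound $B$.
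\end{lemma}
\begin{proof}
For each unit vector $\theta$, the set $S\cap\{|x-x_0|<1,\ \theta\cdot(x-x_0)>0\}$ has positive measure. By compactness of the sphere, there are $\delta,\eta>0$ and finitely many bounded sets $E_j\subseteq S$ of positive measure such that $w\ge\eta$ on each $E_j$, and such that for every $a\in\R^d$ there is a $j$ with
$$a\cdot(x-x_0)\ge\delta|a|\quad\text{for all }x\in E_j.$$

Given $z_0=a_0+ib_0$, take the $j$ that corresponds to $a_0$ and define $f$ by $\bar f=e^{-z_0\cdot x}\one_{E_j}/w$. With $\rho(a)=e^{-2a\cdot x_0-2\delta|a|}$ we have
$$\norm f^2\le\eta^{-1}|E_j|\,\rho(a_0),\qquad F_f(z)=\int_{E_j}e^{(z-z_0)\cdot x}\,dx.$$
There is $r\in(0,1)$, independent of $z_0$, such that $|F_f(z)|\ge|E_j|/2$ for $|z-z_0|\le r$. The Bessel inequality therefore gives
\begin{equation}\label{cell}
\nu\{|z-z_0|\le r\}\le C_1\,\rho(a_0)\quad\text{for all }z_0\in\C^d.
\end{equation}
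This proves the first assertion.

Tile $\C^d$ by cubes $Q$ of diameter $r$, and let $a_Q$ be the real part of the center of $Q$. By \eqref{cell}, the integral $\int_Q|\widetilde h|^2d\nu$ is at most $C_1\rho(a_Q)\sup_Q|\widetilde h|^2$, a quantity that does not depend on $\nu$. The function $\rho$ varies by a bounded factor on balls of radius $2$. So the sub-mean value inequality and Plancherel's theorem give
\begin{align*}
\sum_Q\rho(a_Q)\sup_Q|\widetilde h|^2&\le C_2\iint\rho(a)\,|\widetilde h(a+ib)|^2\,dm(b)\,da\\
&=C_2\iint\rho(a)e^{2a\cdot x}|h(x)|^2\,dx\,da\le C_2\norm h_2^2\int e^{-\delta|a|}\,da.
\end{align*}
Both remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We do not assume that $\Ac$ is closed. If (c) holds, then $\sigma$ is locally finite, and by \eqref{plancherel} the measure $\sigma\otimes m$ is sampling with bounds $A,B$. By Lemma \ref{discrete}, there are frames of exponentials with bounds arbitrarily close to $A,B$.

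Conversely, let $\nu$ be a sampling measure with bounds $A,B$. We show that $\mu=w\,dx$, and that \eqref{criterion} holds with the same $A,B$ for some $\sigma$ concentrated on $\overline\Ac$. This will complete the proof.

Multiplication of $f$ by $e^{-it\cdot x}$ preserves $\norm f$ and replaces $F_f(z)$ by $F_f(z+it)$. Hence the translates of $\nu$ by $it$, $t\in\R^d$, are sampling with the same bounds. So are their averages $\nu_R$ over $t\in[-R,R]^d$. By Lemma \ref{tight}, a sequence $\nu_{R_j}$ with $R_j\to\infty$ converges vaguely. For $\varphi\in C_c(\C^d)$ the function $t\mapsto\int\varphi(z+it)\,d\nu(z)$ is bounded, again by Lemma \ref{tight}. The limit is therefore invariant under imaginary translations. So it equals $\sigma\otimes m$ for a locally finite measure $\sigma$ concentrated on $\overline\Ac$.

If $f$ has bounded support, then $|F_f|^2$ is continuous, and hence
\begin{equation}\label{upper}
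\iint|F_f(a+ib)|^2\,dm(b)\,d\sigma(a)\le B\norm f^2.
\end{equation}
By \eqref{plancherel}, $wL_\sigma\le B$ almost everywhere on $S$.

Now let $x_0$ be a density point of $S$ and take $\delta$ from Lemma \ref{tight}. Let $f$ be supported in a subset of $S\cap\{|x-x_0|\le\delta/2\}$ on which $w$ is bounded. Then $F_f=\widetilde h$ with $h=\bar fw\in L^2(dx)$. The uniform tail estimate shows that $\int|F_f|^2d\nu_{R_j}$ converges to the left side of \eqref{plancherel}. Thus
$$\int|f|^2\,wL_\sigma\,d\mu\ge A\norm f^2$$
for all such $f$. So $wL_\sigma\ge A$ almost everywhere on $S\cap\{|x-x_0|\le\delta/2\}$. Countably many of these balls cover almost all of $S$, which proves \eqref{criterion}.

Since $|S|>0$, we have $\sigma\ne0$. Let $N$ be a bounded Borel set with $|N|=0$. Applying \eqref{upper} to $f=\one_N$, we find an $a$ for which the finite measure $e^{a\cdot x}\one_N\,\mu$ has a square integrable Fourier transform. This measure is then absolutely continuous, so $\mu(N)=0$. Hence $\mu=w\,dx$.
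\end{proof}

\subsection{Weights on the line}
We need four lemmas. The first expresses level (I) as a frame inequality in which the Bessel family may depend on the vector.

\begin{lemma}\label{nonlinear}
A set $\Dc\subseteq H$ admits unconditional expansions if and only if there is $c>0$ with the following property. For every $f\in H$ there are finitely many scalar multiples $u_n$ of elements of $\Dc$ such that
$$\sum_n|\ip f{u_n}|^2\ge c\norm f^2,\qquad\sum_n|\ip h{u_n}|^2\le\norm h^2\quad\text{for all }h\in H.$$
\end{lemma}
\begin{proof}
Assume that $\Dc$ admits unconditional expansions. Let $K$ be the set of finite sums $\sum v_n$ of multiples of elements of $\Dc$ such that $\sum|\ip{v_n}h|\le\norm h$ for all $h$. The closure of $K$ is absolutely convex and absorbing, so by Baire's theorem it contains a ball of radius $\rho>0$ about $0$. For a unit vector $f$ we can therefore find such $v_n\neq0$ with $\sum|\ip f{v_n}|\ge\rho/2$. Take $(p_n)$ from Theorem \ref{groth} and put $u_n=v_n/(2\sqrt{p_n})$. Then $\{u_n\}$ has Bessel bound $1$, and
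$$\frac\rho2\le2\sum\sqrt{p_n}\,|\ip f{u_n}|\le2\Bigl(\sum|\ip f{u_n}|^2\Bigr)^{1/2}.$$

Conversely, put $f_0=f$ and $f_{k+1}=f_k-\sum_n\ip{f_k}{u_{k,n}}u_{k,n}$, where $\{u_{k,n}\}_n$ is the family associated with $f_k$. The Bessel bound gives $\norm{f_{k+1}}^2\le(1-c)\norm{f_k}^2$. It also shows that every subsum of the $k$th sum has norm at most $\norm{f_k}$. So the concatenated series converges unconditionally to $f$.
\end{proof}

The next lemma holds in every dimension. It combines the translation argument of \cite{DL14} with H\"older's inequality.

\begin{lemma}\label{logconcave}
Let $w\ne0$ be a weight on $\R^d$. If the exponentials admit unconditional expansions in $L^2(w)$, then $w$ is log-concave up to constants.
\end{lemma}
\begin{proof}
Let $S'$ be the set of points of $S$ at which $w$ is finite and approximately continuous. Suppose that $x_0,\dots,x_N\in S'$ and that $x_0=\sum_{j\ge1}\theta_jx_j$ is a convex combination. The set
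$$E=\bigl\{|y|<1:\ \tfrac12\le w(x_j+y)/w(x_j)\le2\text{ for }0\le j\le N\bigr\}$$
has positive measure. Put $f_j=\one_{E+x_j}/w$. Then $\norm{f_j}^2$ is within a factor $2$ of $|E|/w(x_j)$. Moreover $|F_{f_j}(z)|=e^{a\cdot x_j}|\widetilde{\one_E}(z)|$, so $|F_{f_0}|=\prod_{j\ge1}|F_{f_j}|^{\theta_j}$. Apply Lemma \ref{nonlinear} to $f_0$ and use H\"older's inequality. This gives $c\norm{f_0}^2\le\prod_{j\ge1}\norm{f_j}^{2\theta_j}$, and hence
$$\log\frac1{w(x_0)}\le\log\frac4c+\sum_{j\ge1}\theta_j\log\frac1{w(x_j)}.$$
For $x$ in the convex hull of $S'$, let $\phi(x)$ be the infimum of the last sum over all representations of $x$ as a convex combination of points of $S'$. Then $\phi$ is convex and $|\phi+\log w|\le\log(4/c)$ on $S'$. Almost every point of $S'$ is interior to the convex hull, so $\phi$ is finite on the interior.
\end{proof}

The following polygonal construction is known in the setting of power series; see \cite{EK56} and \cite{AD15}. We include the version that we need.

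\begin{lemma}\label{polygon}
Let $\phi$ be convex on an open interval $I$. There is a finite or countable family of affine functions $\ell_k$ with $e^{\phi-1}\le\sum_ke^{\ell_k}\le5e^\phi$ on $I$.
\end{lemma}
\begin{proof}
Let $\ell_0$ be a supporting line of $\phi$ at some $x_0\in I$. Suppose that $\ell_k$ supports $\phi$ at $x_k$. If $\phi-\ell_k\le1$ to the right of $x_k$, stop. Otherwise choose $y_k>x_k$ with $\phi(y_k)-\ell_k(y_k)=1$. Let $\ell_{k+1}$ be the line of largest slope through $(y_k,\ell_k(y_k))$ that lies below $\phi$ on $I$. If it touches $\phi$ at a point $x_{k+1}>y_k$, continue. If it does not, then $\phi-\ell_{k+1}$ is nonincreasing, since otherwise the slope could be increased. In that case $\phi-\ell_{k+1}\le1$ to the right of $y_k$, and we stop. Construct the lines with negative indices in the same way to the left of $x_0$.

The slopes of the $\ell_k$ are nondecreasing in $k$, and $\ell_k=\ell_{k+1}=\phi-1$ at $y_k$. Since $\phi$ is locally Lipschitz, the points $y_k$ do not accumulate in $I$. So the intervals $J_k=I\cap[y_{k-1},y_k]$ cover $I$, where a missing endpoint is read as $\pm\infty$. On $J_k$ we have $\ell_k\ge\phi-1$, which gives the lower bound.

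Let $x\in J_k$ and $i\le k-2$. The function $\ell_{i+1}-\ell_i$ is nondecreasing. At $x_{i+1}\le x$ it equals $\phi-\ell_i$, which is at least $1$ there. Therefore $\ell_i(x)\le\phi(x)-(k-1-i)$. Symmetrically, $\ell_i(x)\le\phi(x)-(i-k-1)$ for $i\ge k+2$. The upper bound follows from $1+2\sum_{j\ge0}e^{-j}<5$.
\end{proof}

The last lemma allows us to replace a slope on the boundary of $\Ac$ by slopes that approach it as the frequency grows. For $k\ge1$ let $p_k$ be the Gaussian probability density with $\Fc p_k(b)=e^{-b^2/k}$. Put $p_0=0$ and
$$\chi_k=(\Fc p_k-\Fc p_{k-1})^{1/2}\in L^2(m).$$
We write $x_+=\max(x,0)$.

\begin{lemma}\label{porous}
Let $S\subseteq\R$ and $\delta_+(S)<q<1$. If the positive numbers $\theta_1>\theta_2>\cdots$ are small enough, then for every $u\in L^2(dx)$ that vanishes off $S$,
$$(1-q)\norm u_2^2\le\sum_{k\ge1}\bigl\|\chi_k\,\Fc(e^{-\theta_kx_+}u)\bigr\|_{L^2(m)}^2\le(1+q)\norm u_2^2.$$
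\end{lemma}
\begin{proof}
Fix $q'\in(\delta_+(S),q)$. Each $p_k$ is an average of uniform densities on symmetric intervals. By Fatou's lemma, there is $T_k>0$ such that $(p_k*\one_S)(x)\le q'$ for $x\ge T_k$. We require
$$2\sum_k\theta_k(T_k+1)\le q-q'.$$
Put $u_k=e^{-\theta_kx_+}u$. The $k$th term of the sum is $\ip{(p_k-p_{k-1})*u_k}{u_k}$. Summation by parts shows that the first $N$ terms add up to
\begin{equation}\label{abel}
\ip{p_N*u_N}{u_N}-\int_S\int_S\sum_{k<N}p_k(x-y)\Delta_k(x,y)\,u(y)\overline{u(x)}\,dy\,dx,
\end{equation}
where
$$\Delta_k(x,y)=e^{-\theta_{k+1}(x_++y_+)}-e^{-\theta_k(x_++y_+)}\ge0.$$
The first term in \eqref{abel} tends to $\norm u_2^2$. For the second we use
$$\Delta_k(x,y)\le\Delta_k(x,x)+\theta_k|x-y|,\qquad\Delta_k(x,x)\le2\theta_kx_+,\qquad\sum_k\Delta_k(x,x)\le1.$$
We also have $\int|y|p_k(y)\,dy\le2$. Considering the cases $x\ge T_k$ and $x<T_k$ separately, we obtain
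$$\int_Sp_k(x-y)\Delta_k(x,y)\,dy\le q'\Delta_k(x,x)+2\theta_k(T_k+1).$$
So the symmetric nonnegative kernel in \eqref{abel} has row integrals at most $q$. By Schur's test, the second term has modulus at most $q\norm u_2^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
\emph{Necessity.} Lemma \ref{logconcave} gives log-concavity in both parts. It remains to prove the condition at infinity in (b), and by symmetry we consider the plus sign.

Let $\nu$ be a sampling measure with bounds $A,B$. Suppose that $we^{2ax}\asymp1$ on $S\cap(T,\infty)$ and that $\delta_+(S)=1$. The unitary map $f\mapsto e^{-ax}f$ onto $L^2(we^{2ax})$ sends exponentials to exponentials, so we may assume that $a=0$. Since $S\cap(T,\infty)$ has infinite measure, $\nu$ is concentrated on $\{\operatorname{Re}z<0\}$.

Take $x_0,\delta,C$ from Lemma \ref{tight}. Translating $h$ to the right by $t$ multiplies $|\widetilde h(z)|$ by $e^{t\operatorname{Re}z}$. This has two consequences. First, $\int|\widetilde h|^2d\nu\le C\norm h_2^2$ whenever $h$ is supported in an interval of length at most $\delta$ to the right of $x_0$. Second, by dominated convergence, this integral tends to $0$ when a fixed such $h$ is translated to $+\infty$.

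Let $0<\eta<1$. There are $r>0$ and intervals $J_j=[t_j,t_j+r]$, with $t_j\to\infty$, such that $|J_j\setminus S|\le\eta r$. After subdividing, we may assume that $r\le\delta$. Put $f_j=\one_{S\cap J_j}/w$. For large $j$ we have $\norm{f_j}^2\ge c(1-\eta)r$, where $c>0$ depends only on $w$. Since $F_{f_j}=\widetilde{\one_{J_j}}-\widetilde{\one_{J_j\setminus S}}$, we get
$$Ac(1-\eta)r\le2\int|\widetilde{\one_{J_j}}|^2\,d\nu+2C\eta r.$$
Letting $j\to\infty$ gives $Ac(1-\eta)\le2C\eta$. This is false for small $\eta$.

\smallskip
\emph{Sufficiency.} Let $w\asymp e^{-\phi}$ on $S$. Lemma \ref{polygon} provides a measure $\sigma=\sum s_k\delta_{a_k}$, with distinct $a_k$ and $s_k>0$, that satisfies \eqref{criterion}. In particular each $we^{2a_kx}$ is bounded. For $f\in L^2(w)$ put $U_kf=\bar fwe^{a_kx}$. This function vanishes off $S$, and
\begin{equation}\label{Uk}
A\norm f^2\le\sum_ks_k\norm{U_kf}_2^2\le B\norm f^2.
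\end{equation}
If $a_k\in\Ac$, put $\nu_k=\delta_{a_k}\otimes m$. Then $\norm{F_f}_{L^2(\nu_k)}=\norm{U_kf}_2$.

Suppose that $a=a_k\notin\Ac$, and fix $a^*\in\Ac$. By symmetry we may assume that $a^*<a$. For $a^*\le a'\le a$, the function $we^{2a'x}$ is integrable on $(-\infty,0)$. On $(0,\infty)$ it is bounded by a multiple of $e^{-2(a-a')x}$. Hence $[a^*,a)\subseteq\Ac$, and $a$ is an endpoint of $\Ac$. So there are at most two such exceptional slopes.

Furthermore $\int_0^\infty we^{2ax}\,dx=\infty$, so $S$ is unbounded to the right. The convex function $\phi-2ax$ is bounded below. It must be nonincreasing, since otherwise it would grow at least linearly and the integral would converge. Therefore $we^{2ax}\asymp1$ on $S\cap(T,\infty)$ for large $T$. Under the hypothesis of (b), this implies $\delta_+(S)<1$.

Let $u=U_kf$ and $0<\theta<a-a^*$. Then $F_f(a-\theta+ib)=\Fc(e^{-\theta x}u)(b)$. By the Cauchy--Schwarz inequality,
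\begin{equation}\label{left}
\sup_b\bigl|F_f(a-\theta+ib)-\Fc(e^{-\theta x_+}u)(b)\bigr|\le\omega(\theta)\norm f,
\end{equation}
where
$$\omega(\theta)^2=\int_{-\infty}^0(e^{-\theta x}-1)^2e^{2ax}w\,dx\longrightarrow0\quad\text{as }\theta\to0.$$
We claim that there is $\gamma\in(0,1)$ such that, for every $\epsilon>0$, some measure $\nu_k$ on $\Ac+i\R$ satisfies
\begin{equation}\label{replace}
\gamma\norm{U_kf}_2-\epsilon\norm f\le\norm{F_f}_{L^2(\nu_k)}\le2\norm{U_kf}_2+\epsilon\norm f.
\end{equation}
In case (b) both inequalities are to hold for all $f$. In case (a) the upper inequality is to hold for all $f$, and the lower one for a single $f$ prescribed in advance.

In case (b), choose $q\in(\delta_+(S),1)$ and $\gamma=\sqrt{1-q}$. Choose $\theta_j<a-a^*$ as in Lemma \ref{porous}, so small that also $\sum_j\norm{\chi_j}_{L^2(m)}^2\omega(\theta_j)^2\le\epsilon^2$. By Lemma \ref{porous} and \eqref{left}, the measure
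$$\nu_k=\sum_{j\ge1}\delta_{a-\theta_j}\otimes\chi_j^2\,m$$
satisfies \eqref{replace}. In case (a), take $\gamma=1/2$ and $\nu_k=\delta_{a-\theta}\otimes\one_{[-R,R]}m$. Choose first $R$ large and then $\theta$ small. Then \eqref{replace} follows from \eqref{left}, because $e^{-\theta x_+}\le1$ and $e^{-\theta x_+}u\to u$ in $L^2(dx)$ as $\theta\to0$. This proves the claim.

Put $\nu=\sum_ks_k\nu_k$, and let $\gamma$ be the smallest of the constants just obtained, or $\gamma=1$ if there is no exceptional slope. Since at most two slopes are exceptional, \eqref{Uk} and \eqref{replace} give
$$\tfrac12\gamma\sqrt A\,\norm f\le\norm{F_f}_{L^2(\nu)}\le3\sqrt B\,\norm f$$
once $\epsilon$ is small. In case (b) this says that $\nu$ is a sampling measure, and Lemma \ref{discrete} produces a frame. In case (a) the lower inequality holds for the prescribed $f$, and the constants do not depend on $f$. We discretize $\nu$ by Lemma \ref{discrete}, keep finitely many atoms and rescale. This yields the condition of Lemma \ref{nonlinear}.
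\end{proof}

\section{Applications}\label{applications}
\subsection{Nearly tight frames}
For imaginary exponents, nearly tight frames can exist only if the weight is constant on its support \cite{DL14}. With complex exponents, the constants are replaced by all Laplace transforms.

\begin{corollary}\label{neartight}
Let $w\ne0$ be a weight on $\R^d$ with $\Ac$ closed. Then $L^2(w)$ has frames of exponentials with ratios of bounds arbitrarily close to $1$ if and only if $1/w=L_\sigma$ almost everywhere on $S$, for some positive measure $\sigma$ concentrated on $\Ac$.
\end{corollary}
\begin{proof}
Sufficiency is contained in Theorem \ref{main}. Conversely, that theorem gives measures $\sigma_j$ on $\Ac$ with $1\le wL_{\sigma_j}\le1+1/j$ on a common subset $S'\subseteq S$ of full measure. The functions $L_{\sigma_j}$ are convex, so they are locally uniformly bounded on the interior of the convex hull of $S'$. This interior contains almost all of $S$, and Lemma \ref{compact} applies.
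\end{proof}

\subsection{The Wallach set}
On a homogeneous cone, symmetry turns the two-sided estimate \eqref{criterion} into an identity.

\begin{proof}[Proof of Theorem \ref{wallach}]
The measure $(\det x)^\alpha\one_D\,dx$ is finite and has bounded support, so $\Ac$ is the whole space. If $\alpha\in W_n$, then Theorem \ref{gindikin} and Corollary \ref{neartight} give nearly tight frames.

Conversely, suppose that a frame exists. By Theorem \ref{main}, there is a measure $\sigma$ with $A\le(\det x)^\alpha L_\sigma(x)\le B$ almost everywhere on $D$. The convex function $L_\sigma$ is then finite and continuous on $D$, so the inequalities hold everywhere on $D$. Let $\Kc$ be the set of Laplace transforms $L$ of positive measures such that
$$A\le(\det x)^\alpha L(x)\le B\quad\text{for all }x\in\Omega.$$
The Laplace transform $t^{n\alpha}L_\sigma(tx)$ satisfies these inequalities on $t^{-1}D$, and these sets increase to $\Omega$ as $t\to0$. By Lemma \ref{compact}, $\Kc$ is nonempty. The same lemma shows that the convex set $\Kc$ is compact for locally uniform convergence.

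The group $G$ of upper triangular matrices with positive diagonal acts on $\Kc$ by the continuous affine maps
$$(g\cdot L)(x)=(\det g)^{2\alpha}L(g^{\mathsf T}xg).$$
Since $G$ is solvable, the Markov--Kakutani theorem, applied along the derived series, gives a common fixed point $L$. The function $(\det x)^\alpha L(x)$ is then invariant under $x\mapsto g^{\mathsf T}xg$. By the Cholesky factorization this action is transitive on $\Omega$, so the function is constant. Thus $(\det x)^{-\alpha}=L_\tau(x)$ on $\Omega$ for some positive measure $\tau$.

For $x\in\Omega$ the function $t\mapsto L_\tau(tx)$ is a constant times a power of $t$, so $\tau$ gives no mass to $\{a:a\cdot x>0\}$. Since $\Omega$ is self-dual, $\tau$ is concentrated on $-\overline\Omega$. Theorem \ref{gindikin} now gives $\alpha\in W_n$.
\end{proof}

\subsection{Radial weights}
For radial weights the criterion is again explicit. It differs from log-concavity by a factor that depends on the dimension.

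\begin{theorem}\label{radial}
Let $v$ be positive and continuous on $[0,\infty)$, and suppose that $w(x)=v(|x|)$ satisfies $\Ac=\R^d$. Put $\kappa=(d-1)/2$. Then $L^2(w)$ has a frame of exponentials if and only if $(1+r)^{-\kappa}v(r)$ is log-concave up to constants on $(0,\infty)$.
\end{theorem}
\begin{proof}
By averaging over rotations, we may restrict \eqref{criterion} to radial measures $\sigma$. Let $\sigma_0$ be the image of $\sigma$ under $a\mapsto|a|$. For $|x|=r$,
$$L_\sigma(x)=\int\Phi(2\rho r)\,d\sigma_0(\rho),$$
where $\Phi(t)$ is the mean of $e^{t\xi_1}$ over the unit sphere. The function $\Phi$ is increasing and $\Phi(t)\asymp e^t(1+t)^{-\kappa}$.

Since $\Ac=\R^d$, the function $1/v$ is not $O(e^{tr})$ for any $t$. If \eqref{criterion} holds, then $\sigma_0$ must have unbounded support, and its part on $[0,1]$ is negligible. Hence
$$\frac{r^\kappa}{v(r)}\asymp\int_{\rho>1}e^{2\rho r}\rho^{-\kappa}\,d\sigma_0(\rho)\quad\text{for }r\ge1.$$
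The right side is log-convex on $[0,\infty)$ and comparable to $1$ on $[0,1]$. This proves necessity.

Conversely, Lemma \ref{polygon} gives $(1+r)^\kappa/v(r)\asymp\sum s_ke^{2a_kr}$. The $a_k$ are unbounded above, so for $r\ge1$ we may discard the terms with $a_k\le1$. The measure $\sigma_0=\sum_{a_k>1}s_ka_k^\kappa\delta_{a_k}$ then gives \eqref{criterion} for $|x|\ge1$. For $|x|\le1$, both $w$ and $L_\sigma$ are comparable to $1$.
\end{proof}

\begin{example}
Log-concavity is insufficient already in the plane. Let $0=r_1<r_2<\cdots$ with $r_{k+1}/r_k\to\infty$. Let $\phi$ be continuous on $[0,\infty)$ and affine with slope $k$ on $[r_k,r_{k+1}]$. Then $w(x)=e^{-\phi(|x|)}$ is log-concave and $\Ac=\R^d$. At the midpoint of $[r_k,r_{k+1}]$, the function $\phi(r)+\kappa\log(1+r)$ exceeds the mean of its values at the endpoints by an amount that tends to infinity if $\kappa>0$. So $L^2(w)$ has a frame of exponentials when $d=1$, and has none when $d\ge2$.\qeddef
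\end{example}

\subsection{Gaussian Gabor systems in weighted spaces}
Let $g(x)=e^{-\pi x^2}$. We determine the weights, up to a growth restriction, for which the time-frequency shifts $e^{2\pi ibx}g(x-a)$ give an unconditional reconstruction formula.

\begin{corollary}
Let $w\ne0$ be a weight on $\R$ with $w(x)\le Ce^{cx^2}$ for some $c<2\pi$. For the time-frequency shifts of $g$ in $L^2(w)$, each of the properties (I), (II) and (III) holds if and only if $w(x)e^{-2\pi x^2}$ is log-concave up to constants.
\end{corollary}
\begin{proof}
The map $f\mapsto f/g$ is unitary from $L^2(w)$ onto $L^2(wg^2)$. It sends the time-frequency shifts of $g$ to nonzero multiples of the exponentials, and every exponential arises in this way. The weight $wg^2$ decays faster than every exponential, so the condition at infinity in Theorem \ref{line}(b) holds automatically. Now apply Theorems \ref{line} and \ref{yu}.
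\end{proof}

For instance, the three properties hold for $w(x)=e^{-x^4}$ and for $w=\one_{(0,\infty)}$. They all fail for $w(x)=|x|^\alpha$ with $\alpha>0$.

\end{document}
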